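\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{An Optimal Algorithm for Unweighted Geodesic Disk Graphs\\ in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in a polygon with $m$ vertices, and join two of them when their geodesic distance is at most one. Brewer and Wang studied single-source shortest paths in this geodesic unit-disk graph. For unweighted edges and a polygon with holes, their algorithm takes $O(\sqrt n\,(n+m)\log(n+m))$ time. We reduce this to $O((n+m)\log(n+m))$, which is optimal. Our algorithm is deterministic and allows disks of arbitrary radii.

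For the weighted unit-disk problem with holes, we show that a truly subquadratic exact algorithm would give an exponential speedup for CNF satisfiability with clauses of unbounded width. A $(1+\eps)$-approximation takes only $O(\eps^{-1}(n+m)\log(n+m))$ time. For the weighted problem in a simple polygon, we improve $O(m+n\log^2n\log^2m)$ to $O(m+n\log^2n+n\log n\log^2m)$. The main tool is a wavefront propagation method whose cost depends only on the part of the graph near its sources.
\end{abstract}

\section{Introduction}

In the unit-disk graph of a planar point set, two points are adjacent when they are at most one unit apart. A path in this graph can model a message relayed by radios of limited range, or a vehicle that must recharge after each unit of travel. Among obstacles, the range should be measured along paths that avoid them. Brewer and Wang~\cite{BW} introduced the shortest path problem for the resulting graphs.

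\paragraph{Problem definition.}
Let $P$ be a closed polygon with $m$ vertices, possibly with holes. The \emph{geodesic distance} $d(p,q)$ is the length of a shortest path from $p$ to $q$ in $P$. We are given a set $S\subset P$ of $n$ \emph{sites}, each site $u$ having a radius $r_u\ge0$. In the \emph{geodesic disk graph} $G(S)$, sites $u,v$ are adjacent if $d(u,v)\le r_u+r_v$. Taking all radii equal to $1/2$ gives the \emph{geodesic unit-disk graph}. An edge $uv$ has length $1$ in the \emph{unweighted case} and length $d(u,v)$ in the \emph{weighted case}. The single-source shortest path (SSSP) problem asks for shortest paths in $G(S)$ from a site $s$ to all others. We write $N=n+m$.

\paragraph{Related work.}
Without obstacles, the unweighted problem takes $\Theta(n\log n)$ time, both for unit disks~\cite{CJ} and for arbitrary disks~\cite{BC,BWdisk}. Wang and Xue~\cite{WX} solved the weighted unit-disk problem in $O(n\log^2n)$ time, and a factor of $\log\log n$ was removed in~\cite{BWunit}. De Berg, Jansen, and Lamme~\cite{BJL} handle unweighted pseudodisk graphs in near-linear time. They require objects of constant complexity, whereas a geodesic disk can have complexity $\Theta(m)$.

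For geodesic unit-disk graphs, Brewer and Wang~\cite{BW} obtained $O(m+n\log^2n\log^2m)$ time for the weighted case in a simple polygon, $O(m+n\log n\log^2m)$ time for the unweighted case in a simple polygon, and $O(\sqrt n\,N\log N)$ time for the unweighted case with holes. They later improved the second bound to $O(m+n\log n+n\log^2m)$, for arbitrary radii~\cite{BW2}. We know of no improvement to the other two bounds, and of no subquadratic algorithm for the weighted case with holes.

\subsection{Our results}

\begin{enumerate}
\item We solve the \emph{unweighted} problem in a polygon with holes in $O(N\log N)$ deterministic time, for arbitrary radii (Theorem~\ref{thm:main}). This is our main result. It saves a factor of $\sqrt n$ and is optimal for all $n$ and $m$. For $m=\Theta(n)$ it also improves the simple-polygon bound of~\cite{BW2} by a logarithmic factor.

\item The \emph{weighted} unit-disk problem with holes can be solved in $O(nN\log N)$ time by running the algorithm of Hershberger and Suri~\cite{HS} from every site. We show that an $O(N^{2-\delta})$ bound would yield a $2^{(1-\delta/2)\nu+o(\nu)}$-time satisfiability algorithm for CNF formulas with $\nu$ variables and up to $2^{\sqrt\nu}$ clauses of any width (Theorem~\ref{thm:hard}). We also compute $(1+\eps)$-approximate distances in $O(\eps^{-1}N\log N)$ time (Theorem~\ref{thm:approx}).

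\item We solve the \emph{weighted} unit-disk problem in a simple polygon in $O(m+n\log^2n+n\log n\log^2m)$ time (Theorem~\ref{thm:simple}). This result combines existing tools~\cite{BW2,CJ,WX}.
\end{enumerate}

Whether simple polygons admit an $O(m+n\log n)$ bound remains open in both cases.

\paragraph{Subproblem: Neighborhood queries.}
Each round of breadth-first search needs the sites adjacent to a set $A$. One geodesic Voronoi diagram finds them, but it costs $O(N\log N)$ time however few they are. We show how to propagate a wavefront from $A$ at a cost that can be charged to sites within two edges of $A$.

The method is a form of continuous Dijkstra~\cite{MMP}. From Hershberger and Suri~\cite{HS} we take the conforming subdivision, and the idea of delaying wavefronts at short, well-separated segments so that they can be merged. As in~\cite{BW,CJ}, the Voronoi diagram of all sites limits the search. We add two ingredients. First, we divide rays into four classes by direction and collect each class on its own family of parallel segments. Wavefronts then never have to be copied, so the work can be accounted for locally. Second, an $O(\log N)$-time test either discards a piece of the wavefront or certifies that it is still close to $A$ in the graph.

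\paragraph{Outline.}
Section~\ref{sec:pre} gives notation and the results that we quote. Section~\ref{sec:bfs} derives the main theorem from neighborhood queries, which are treated in Section~\ref{sec:query}. Sections~\ref{sec:holes} and~\ref{sec:simple} concern the weighted case.

\section{Preliminaries}\label{sec:pre}

Our algorithms use the real RAM, as in~\cite{BW,HS}. Operations on semialgebraic sets of constant description complexity take $O(1)$ time. Like~\cite{BW}, we make the general position assumptions of the Voronoi diagram algorithms that we call.

Let $|pq|$ denote the length of the segment $\overline{pq}$. The \emph{height} of a point is its $y$-coordinate. For points or segments on one horizontal line, $p\le q$ means that $p$ lies weakly to the left of $q$.

For a nonempty $A\subseteq S$, let $\Gamma(A)$ consist of $A$ and all its neighbors in $G(S)$. Write $\Gamma^2(A)=\Gamma(\Gamma(A))$, and so on. Define
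\[
d_A(p)=\min_{a\in A}\,(d(a,p)-r_a).
\]
Thus $w\in\Gamma(A)$ if and only if $d_A(w)\le r_w$. A site $w$ is \emph{nearest} to $p$ if $d(w,p)-r_w=d_S(p)$. A point $p$ is \emph{relevant} (for $A$) if $d_A(p)+d_S(p)\le0$.

\begin{observation}\label{obs:rel}
(a) Every site of $\Gamma(A)$ is relevant.
(b) If $q$ is relevant and $d_A(p)+d(p,q)=d_A(q)$, then $p$ is relevant.
(c) If $p$ is relevant, then $d_S(p)\le0$ and every site nearest to $p$ is in $\Gamma(A)$.
\end{observation}
\begin{proof}
Part (a) follows from $d_S(w)\le-r_w$, and (b) from $d_S(p)\le d_S(q)+d(p,q)$. For (c), we have $2d_S(p)\le d_A(p)+d_S(p)\le0$, and a nearest site $w$ satisfies $d_A(w)\le d_A(p)+d_S(p)+r_w\le r_w$.
\end{proof}

\paragraph{Geodesic Voronoi diagram.}
We use the multiple-source form of the Hershberger--Suri algorithm, in which sources may have additive weights.

\begin{lemma}[\cite{HS}]\label{lem:map}
In $O(N\log N)$ time one can compute a subdivision $\M$ of $P$ with $O(N)$ edges, each a line segment or a hyperbolic arc, with the following property. Each closed face $\Delta$ stores a site $w_\Delta$, a point $a_\Delta$, and the number $d_S(a_\Delta)$. For all $p\in\Delta$, the site $w_\Delta$ is nearest to $p$ and $d_S(p)=d_S(a_\Delta)+|a_\Delta p|$.
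\end{lemma}

Split the curved edges of $\M$ where their tangents are horizontal or vertical. Let $V$ consist of the sites, the vertices of $P$, and the vertices of $\M$. From now on, a \emph{vertex} is any of the $O(N)$ points of $V$.

We build the persistent search trees of Sarnak and Tarjan~\cite{ST} on $\M$ in $O(N\log N)$ time. They support point location, and binary search among the edges crossing an axis-parallel line, in $O(\log N)$ time. In particular, we can evaluate $d_S$ in $O(\log N)$ time.

\paragraph{Conforming subdivision.}
We apply the next result with all points of $V$ treated as obstacle vertices or sources.

\begin{lemma}[\cite{HS}; see also {\cite[Section 2]{Wang}}]\label{lem:conf}
In $O(N\log N)$ time one can subdivide $P$ into $O(N)$ \emph{cells}, each bounded by $O(1)$ line segments and containing $O(1)$ points of $V$. Call an edge \emph{transparent} if it does not lie on $\partial P$. Every transparent edge $e$ lies in a connected union $\U(e)$ of $O(1)$ cells, and the transparent edges on the boundary of $\U(e)$ have geodesic distance at least $2|e|$ from $e$.
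\end{lemma}

Hence $\U(e)$ contains every point at geodesic distance less than $2|e|$ from $e$. The adjacency graph of the cells has bounded degree, so each cell meets $O(1)$ of the regions $\U(e)$.

\section{The unweighted polygonal domain case}\label{sec:bfs}

The following theorem is proved in Section~\ref{sec:query}.

\begin{theorem}\label{thm:query}
After $O(N\log N)$ preprocessing time, we can answer the following queries online. Given a nonempty $A\subseteq S$, report every $w\in\Gamma(A)$, together with $d_A(w)$ and a site of $A$ attaining it. A sequence of queries takes $O(kN\log N)$ total time if each site belongs to $\Gamma^2(A)$ for at most $k$ of the queries $A$.
\end{theorem}

\paragraph{Algorithm description.}
Let $S_i$ be the set of sites at distance $i$ from $s$ in $G(S)$. Starting with $S_0=\{s\}$, we query $S_i$ and let $S_{i+1}$ consist of the reported sites not seen before. The site of $S_i$ reported with $w$ is its parent. We stop when $S_{i+1}$ is empty. A site of $S_j$ lies in $\Gamma^2(S_i)$ only if $|i-j|\le2$, so Theorem~\ref{thm:query} applies with $k=5$.

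\begin{theorem}\label{thm:main}
Given $n$ sites with arbitrary radii in a polygon with holes that has $m$ vertices, the unweighted SSSP problem in their geodesic disk graph can be solved deterministically in $O((n+m)\log(n+m))$ time.
\end{theorem}

\paragraph{Optimality.}
In the algebraic computation tree model, $\Omega(n\log n)$ time is needed even for unit disks without obstacles~\cite{CJ}. Two sites already require $\Omega(m\log m)$ time, as follows.

Put the sites at $(\pm1,0)$ in a large box. For $x\in(-1,1)^h$, create $h$ thin triangular holes hanging from the tips $(x_i,\sqrt{1-x_i^2})$ down to height $-10$. When the holes are disjoint, the shortest path between the sites is the convex chain through the tips. Its length is largest exactly when the tips divide the semicircle evenly, which happens at $h!$ vectors $x$. Surround these vectors by small disjoint cubes within which the holes stay disjoint. Take as the unit the largest chain length on the boundaries of the cubes. The answer ``not adjacent'' is correct at each center and nowhere on these boundaries. The inputs receiving that answer therefore form at least $h!$ components, and Ben-Or's theorem~\cite{BenOr} gives $\Omega(h\log h)$.

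\section{Neighborhood queries}\label{sec:query}

\subsection{Overview}

By Observation~\ref{obs:rel}, a query only has to follow shortest paths through relevant points. Each segment of such a path is within $45^\circ$ of one of the four axis directions. We build a structure for each direction, and the four structures interact only at vertices. We describe the upward one. The others are obtained by rotating the plane.

A path in $P$ is \emph{upward} if its height increases and its $x$-coordinate is a $1$-Lipschitz function of its height. Upward rays will be collected on short horizontal segments called gates (Section~\ref{sec:gates}). Between gates they cross $O(1)$ convex regions called steps (Section~\ref{sec:steps}). They travel in ordered lists called fronts (Section~\ref{sec:fronts}). A front may leave a gate only after passing the test of Section~\ref{sec:test}. Section~\ref{sec:alg} assembles these parts.

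\subsection{Gates}\label{sec:gates}

\begin{lemma}\label{lem:gates}
In $O(N\log N)$ time we can construct $O(N)$ horizontal segments in $P$, called \emph{gates}, with positive lengths and disjoint relative interiors, such that:
\begin{enumerate}
\item[(a)] No vertex has the same height as a gate. The geodesic distance from a gate $g$ to any vertex, and to any gate at another height, is at least $12|g|$.
\item[(b)] Each cell meets $O(1)$ gates, and each gate meets $O(1)$ cells. The upward paths that start in a given cell, and meet gates only at their ends, together visit $O(1)$ cells.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose a height $y_e$ for each transparent edge $e$, in order of nondecreasing length. Let $t$ be the largest height on $e$. Mark the heights of the vertices in $\U(e)$, and the heights $y_{e'}$ already chosen for edges $e'$ such that $\U(e')$ meets $\U(e)$. There are at most $K$ marks, for a constant $K$. They cut the interval $(t,t+|e|/10)$ into at most $K+1$ gaps. Choose $y_e$ in the middle third of the largest gap, avoiding all vertex heights by a search in their sorted list. Then $y_e$ differs from every mark by at least $c|e|$, where $c=1/(30(K+1))$.

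Let $X_e$ be the set of points reached from $e$ by an upward path to height $y_e$, followed by a horizontal move in $P$ of length at most $|e|/10$. Such a route has length at most $(1.1\sqrt2+0.1)|e|<5|e|/3$. So $X_e$ can be computed from $\U(e)$ in $O(1)$ time, and its geodesic distance from any point outside $\U(e)$ is at least $|e|/3$. It consists of $O(1)$ segments of positive length, with total length less than $4|e|$. Cut these into $O(1)$ gates of length at most $c|e|/12$.

A vertex, or a set $X_{e'}$ constructed earlier, either has a marked height or lies outside $\U(e)$. Its distance from $X_e$ is thus at least $c|e|$. By the same argument, a later set $X_{e'}$ is at distance at least $c|e'|\ge c|e|$. This proves (a).

The first sentence of (b) follows from $X_e\subseteq\U(e)$. An upward path that leaves its starting cell meets a transparent edge $e$ of that cell. It then stays in $\U(e)$ up to height $y_e$, where it would meet a gate.
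\end{proof}

Call a gate $g$ \emph{open} if $d_S\le|g|$ at its left endpoint. By Observation~\ref{obs:rel}(c), a gate containing a relevant point is open. The next lemma will bound the number of queries that use an open gate.

\begin{lemma}\label{lem:cliques}
For an open gate $g$, the sites that are nearest to some point of $g$ can be covered by six cliques of $G(S)$.
\end{lemma}
\begin{proof}
Let $w$ be nearest to $p\in g$, so that $d(w,p)\le r_w+2|g|$. By Lemma~\ref{lem:gates}(a), the first segment of a shortest path from $p$ to $w$ has length at least $12|g|$. The point $\hat p$ at distance $5|g|$ along it satisfies $d(w,\hat p)\le r_w-3|g|$. Group the sites by the direction of this segment, using six sectors of $60^\circ$.

For sites $w,w'$ in one group, the corresponding points satisfy $|\hat p\hat p'|\le|g|+5|g|$. Going through $g$ shows that $d(\hat p,\hat p')\le11|g|$. A shortest path between $\hat p$ and $\hat p'$ therefore stays within distance $10.5|g|$ of $g$. It contains no vertex, so it is straight. Hence $d(w,w')\le r_w+r_{w'}$.
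\end{proof}

\subsection{Steps}\label{sec:steps}

Let $J$ be a horizontal segment of positive length whose relative interior lies in the interior of $P$ and contains no vertex. Drag $J$ upward. Each endpoint moves outward at $45^\circ$ until an edge of $P$ blocks it, and then slides along that edge. Stop at the first height above $J$ at which the segment contains a vertex, meets a gate, lies on $\partial P$, or shrinks to a point. The swept region is a convex polygon in $P$. We call it the \emph{step} with \emph{base} $J$, and we call the final segment its \emph{top}.

At a vertex $v$, the upward directions into $P$ form at most two sectors of positive angle. Each sector gives a step with base $\{v\}$ in the same way.

A \emph{node} is a vertex or a gate. For each node, construct the steps based at it and continue as follows. Cut each top at the vertices and gate endpoints on it, and discard the pieces on $\partial P$. A piece contained in a gate is an \emph{exit}. Every other piece is the base of a further step.

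The \emph{route} of an exit is the sequence of steps from the node to that exit. Its \emph{cross-section} at a given height is its base or exit at that height if there is one, and the horizontal slice of its step otherwise.

\begin{lemma}\label{lem:steps}
(a) Each node gives rise to $O(1)$ steps, computable in $O(1)$ time, and each gate contains $O(1)$ exits.

(b) For any two exits in the same gate, we can find in $O(1)$ time a height $y^*$ at which both routes have cross-sections, one weakly to the left of the other. If both routes start at the same vertex, then $y^*$ is above that vertex.
\end{lemma}
\begin{proof}
(a) Interior points of the steps are reached from the node by upward paths that meet no further gate. By Lemma~\ref{lem:gates}(b), the steps lie in a connected union of $O(1)$ cells. These cells meet $O(1)$ vertices, gates, and edges of $P$. Every further base lies at the height of one of these vertices or gates, so the recursion has constant depth and branching. Conversely, since cell adjacency has bounded degree, only $O(1)$ nodes can reach a given gate.

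(b) If the routes share their first step, take the height at which they enter different pieces of a top. If they start in different sectors of one vertex, take a height slightly above it. Otherwise they start at distinct nodes $c,c'$, with $c'$ at least as high as $c$, and we take the height of $c'$. Distinct nodes at the same height are weakly ordered. If $c$ is lower, the cross-section of its route has positive length, and its relative interior contains no vertex and no point of a gate. It therefore lies on one side of $c'$.
\end{proof}

\subsection{Beams and fronts}\label{sec:fronts}

A \emph{ray} $\rho$ starts at a vertex $v$, its \emph{apex}, in a direction within $45^\circ$ of straight up. It carries a weight $\omega$, and its \emph{value} at a point $p$ is $\omega+|vp|$. We write $\rho(t)$ for its point at height $t$. A \emph{beam} $\alpha$ is a nonempty closed interval of rays with the same apex and weight. We put $\phi_\alpha(p)=\omega+|vp|$ for all $p$ in the plane. Obstacles play no role in this subsection.

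As neighboring beams rise, each gradually eliminates rays of the other. We represent this implicitly. Let $\alpha,\beta$ have apexes strictly below height $y_0$, and let their cross-sections at that height satisfy $I_\alpha\le I_\beta$. For $t\ge y_0$ define
\[
\psi_\beta(p)=\min_{q\in I_\beta}(\phi_\beta(q)+|qp|),
\qquad
\alpha[t]=\{\rho\in\alpha:\phi_\alpha(\rho(t))\le\psi_\beta(\rho(t))\}.
\]
Define $\psi_\alpha$ and $\beta[t]$ symmetrically. The pair is \emph{degenerate} if $\alpha$ and $\beta$ are single rays that cross at height $y_0$ with equal values. Otherwise we call $(\alpha,\beta,y_0)$ a \emph{link}.

\begin{lemma}\label{lem:link}
For a link, $\alpha[t]$ and $\beta[t]$ are closed intervals, possibly empty, that can only shrink as $t$ increases. If $\rho\in\alpha[t]$ and $\rho'\in\beta[t]$, then $\rho(t)\le\rho'(t)$, and the values of the rays at these points differ by at most $|\rho(t)\rho'(t)|$.
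\end{lemma}
\begin{proof}
The sets are closed by continuity. They shrink because $\phi_\alpha$ grows at unit rate along a ray, while $\psi_\beta$ is $1$-Lipschitz.

Suppose that $\rho_1\in\alpha\setminus\alpha[t]$ and that $\rho_2\in\alpha$ is to its right. Put $p_i=\rho_i(t)$, and choose $q\in I_\beta$ with $\phi_\beta(q)+|qp_1|<\phi_\alpha(p_1)$. The segment $\overline{qp_1}$ meets $\rho_2$ at a point $x$, so
\[
\psi_\beta(p_2)\le\phi_\beta(q)+|qx|+|xp_2|
<\phi_\alpha(p_1)-|xp_1|+|xp_2|
\le\phi_\alpha(x)+|xp_2|=\phi_\alpha(p_2).
\]
Thus $\rho_2\notin\alpha[t]$, and $\alpha[t]$ is an interval. The same holds for $\beta[t]$.

Now put $p=\rho(t)$, $p'=\rho'(t)$, $q=\rho(y_0)$, and $q'=\rho'(y_0)$. We have $\phi_\alpha(p)\le\psi_\beta(p)\le\phi_\beta(p')+|pp'|$. With the symmetric inequality, this bounds the difference of the values. We also have
\begin{align*}
\phi_\alpha(q)+|qp|&\le\psi_\beta(p)\le\phi_\beta(q')+|q'p|,\\
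\phi_\beta(q')+|q'p'|&\le\psi_\alpha(p')\le\phi_\alpha(q)+|qp'|.
\end{align*}
Suppose that $p$ is strictly to the right of $p'$. If $q\ne q'$, then $\overline{qp}$ and $\overline{q'p'}$ are the diagonals of a trapezoid. Hence $|qp|+|q'p'|>|q'p|+|qp'|$, which contradicts the sum of the two lines.

If $q=q'$, all four inequalities are equalities, and $\phi_\alpha(q)=\phi_\beta(q)$. The pair is not degenerate, so by symmetry we may assume that $I_\beta$ extends to the right of $q$. Let $\theta>\theta'$ be the clockwise angles of $\rho,\rho'$ from the vertical. As $x$ moves right from $q$, the derivative of $\phi_\beta(x)+|xp|$ is $\sin\theta'-\sin\theta<0$. So $\psi_\beta(p)<\phi_\beta(q)+|qp|$, again a contradiction.
\end{proof}

A \emph{front} consists of a current height and a sequence of beams, with a link between every two consecutive beams. A ray of a beam is \emph{live} at height $t$ if it belongs to the corresponding set $\alpha[t]$ or $\beta[t]$ of each of that beam's links. Before a link is created or destroyed, its two beams are cut down to their currently live rays. A link keeps fixed copies of the beams from which it was created. Consequently, a ray that has stopped being live never becomes live again.

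We maintain the invariant that every beam has a live ray at the current height. Applying Lemma~\ref{lem:link} along the sequence gives the following.

\begin{observation}\label{obs:front}
At the current height, the live rays of a front are weakly ordered from left to right. The values of any two of them differ by at most their horizontal distance.
\end{observation}

The \emph{expiry} of a beam is the largest height at which it has a live ray under its present links, or $\infty$. It can be computed in $O(1)$ time. We store a front in a balanced search tree that records the smallest expiry in each subtree. Besides shrinking or deleting a beam at either end, we use three operations.

\begin{description}
\item[Split.] Divide the live rays at a point $p$ of the current horizontal line. One front receives the rays through $p$ and those on a chosen side of it. The other receives the rest, with each beam closed up. At most one beam is divided in two.

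\item[Join.] We are given two fronts at height $y$, the first weakly to the left of the second. Let $\alpha,\beta$ be the live parts of their facing beams, and take $y_0=y$. If the pair is degenerate or $\alpha[y]=\emptyset$, delete $\alpha$. Otherwise, if $\beta[y]=\emptyset$, delete $\beta$. Repeat until a front is empty or no deletion applies. In the latter case create the link and concatenate the fronts.

\item[Advance to height $y'$.] While the smallest expiry $t$ is less than $y'$, raise the current height to $t$, delete the expiring beam, and Join the two remaining parts. Finally raise the height to $y'$.
\end{description}

Our fronts will have $O(N)$ beams. Each operation then takes $O(\log N)$ time, plus $O(\log N)$ per deleted beam.

\subsection{The relevance test}\label{sec:test}

A beam may cross many faces of $\M$. The next lemma shows that one face suffices to test all its rays. This is the reason for including the vertices of $\M$ in $V$.

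\begin{lemma}\label{lem:test}
Let $I$ be a subsegment of a gate and let $v$ lie below it. Suppose that the triangle $T$ spanned by $v$ and $I$ lies in $P$ and has no vertex in its interior. In $O(\log N)$ time we can find a face $\Delta$ of $\M$ that meets $I$, and a compact set $X\subseteq T\cap\Delta$ of constant description complexity that meets $\overline{vp}$ for every $p\in I$.
\end{lemma}
\begin{proof}
If $I$ is a point, take $X=I$. Otherwise consider the edges of $\M$ that cross the line through $I$. Call an edge \emph{left} if it crosses weakly to the left of $I$, and \emph{right} if it crosses weakly to the right. Follow each remaining edge downward from $I$. It cannot end in the interior of $T$, so it reaches a first point on another side of $T$. Call it left if this point is on the left side, including $v$, and right otherwise.

Edges do not cross, so all left edges precede all right edges along the line. By binary search, find the last left edge $\gamma$ and the first right edge $\gamma'$, crossing the line at $x$ and $x'$. Let $\Delta$ be the face between them. It meets $I$. Put
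\[
X=(T\cap\gamma)\cup(I\cap\overline{xx'})\cup(T\cap\gamma').
\]
If $p\in I$ is strictly to the left of $x$, then $\gamma$ runs inside $T$ from $x$ to the left side, so it meets $\overline{vp}$. The case of $p$ strictly to the right of $x'$ is symmetric. In the remaining case $p\in X$.
\end{proof}

A beam $\alpha$ whose live rays sweep $T$ \emph{passes the test} if $\phi_\alpha(p)+d_S(p)\le0$ for some $p\in X$. Given $X$, this is decided in $O(1)$ time by Lemma~\ref{lem:map}.

\subsection{Handling queries}\label{sec:alg}

\paragraph{Query algorithm description.}
We keep the nodes of all four directions in one heap. Initially it contains the sites $a\in A$, with keys $-r_a$. \emph{Offering} a number to a node inserts the node with that key, or lowers its key if the number is smaller. Each node is extracted at most once, and anything sent to it afterward is discarded. We repeatedly extract a node of minimum key and process it, until the heap is empty.

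\begin{description}
\item[Processing a vertex $v$ with key $\omega$.] If $\omega+d_S(v)>0$, do nothing. Otherwise $v$ is \emph{active}. Report $v$ if it is a site and $\omega\le r_v$. If $v\in\partial P$, offer $\omega+|vz|$ to each of the two vertices $z$ next to it along $\partial P$. For every step based at $v$, in all four directions, form the beam of weight $\omega$ that fills its sector, and send this one-beam front through the step.

\item[Sending a front through a step.] Advance the front to the height of the top, and use Split to remove the rays that miss the top. To each vertex on the top that is hit by a live ray, offer the value of one such ray. Split the front among the pieces of the top. At a further base, continue recursively. At an exit in an open gate $g$, deposit the front if it is nonempty, and offer to $g$ the value there of any one live ray. Discard all other parts.

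\item[Processing a gate $g$.] Merge the deposited fronts as described below. Then delete the first beam repeatedly, until the first beam passes the test or the front is empty. If a beam passes, $g$ is \emph{active}, and we send the front through the step based at $g$.
\end{description}

Keys and beams remember the site of $A$ from which they descend.

\paragraph{Merging at a gate.}
The deposited fronts may overlap on $g$, so we first separate each pair of them. Let $F,F'$ be such a pair, with the route of $F$ weakly to the left at the height $y^*$ of Lemma~\ref{lem:steps}(b). Let $\alpha$ and $\beta$ be the live parts of the last beam of $F$ and the first beam of $F'$.

If a ray of $\alpha$ is strictly to the right of a ray of $\beta$ on $g$, the two cross at a point $p$ below $g$ and of height at least $y^*$. Either ray is said to \emph{lose} if $p$ is not its apex and one of the following holds: $p$ is a vertex, or the ray's value at $p$ is at least that of the other ray. At least one of the two loses. Otherwise $p$ would be the apex of both, so both routes would start at $p$, at height $y^*$, contrary to Lemma~\ref{lem:steps}(b).

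Shrink $\alpha$ and $\beta$ to the smallest closed intervals containing their rays that never lose. This takes $O(1)$ time. If a beam becomes empty, delete it and repeat. At the end one front is empty, or $F$ lies weakly to the left of $F'$ on $g$. After treating all $O(1)$ pairs, sort the remaining fronts along $g$ and Join them.

\subsubsection{Correctness of the query algorithm}

\begin{observation}\label{obs:real}
When a front is at a base or an exit, each live ray passes through that base or exit, and lies in $P$ from its apex up to there. The triangle swept so far by the live rays of a beam has no vertex in its interior. Every offered number is at least $d_A$ at the point for which it was computed.
\end{observation}
\begin{proof}
We use induction over the execution. A ray retained at the top of a step meets both its base and its top, so by convexity it stays in the step. A step contains no vertex at intermediate heights, and bases and exits contain none in their relative interiors. Finally, an offered number is the length of a path in $P$ from some $a\in A$, minus $r_a$.
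\end{proof}

Let $v,z$ be vertices such that $z$ is relevant and $d_A(v)+|vz|=d_A(z)$. Suppose that the relative interior of $\overline{vz}$ lies in the interior of $P$ and contains no vertex. We call the ray from $v$ through $z$ with weight $d_A(v)$ \emph{tight}. At each $p\in\overline{vz}$ its value is $d_A(p)$, and $p$ is relevant by Observation~\ref{obs:rel}(b).

We will use the following fact. Let $p$ be in the relative interior of $\overline{vz}$.
\begin{quote}
$(*)$ Suppose that a path in $P$ leads from the apex of a beam to $p$, and that the weight of the beam plus the length of the path is at most $d_A(p)$. Then equality holds, and the path followed by $\overline{pz}$ does not bend at any interior point of $P$.
\end{quote}
Indeed, weights are upper bounds on $d_A$, and shortcutting such a bend would give a value below $d_A(z)$.

\begin{lemma}\label{lem:tight}
Suppose that a tight ray $\rho$ is emitted by $v$, or is live in a front deposited at a gate below $z$. Processing that node either offers $d_A(z)$ to $z$, or sends $\rho$, still live, to a higher open gate below $z$.
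\end{lemma}
\begin{proof}
We examine every operation that removes rays.

\emph{Separating fronts.} A point where $\rho$ loses would lie in the relative interior of $\overline{vz}$, so it would not be a vertex. Another ray, lying in $P$, would reach it from a different direction with no larger value. This contradicts $(*)$.

\emph{The test.} The ray $\rho$ meets $X$ at a relevant point, where its value equals $d_A$. So its beam passes.

\emph{Splitting at a top.} The segment $\overline{vz}$ is upward and its relative interior avoids $\partial P$. Once it meets a base, it stays in that step up to the top, since the vertex $z$ cannot occur earlier. If it ends there, then $d_A(z)$ is offered, because all live rays through $z$ have the same value by Observation~\ref{obs:front}. Otherwise $\rho$ meets the top at a relevant interior point of $P$. It goes to a further base or to an open gate.

\emph{Join.} Let $J$ be the base of the current step, or the gate being processed. Suppose that $\rho\in\alpha$, the case $\rho\in\beta$ being symmetric. Let $p$ be its current point, which is strictly between $v$ and $z$. For $q\in I_\beta$, the ray of $\beta$ through $q$ meets $J$ at a point $q_0$. By convexity, $\overline{q_0p}\subseteq P$. Hence
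\[
\phi_\beta(q)+|qp|\ge\phi_\beta(q_0)+|q_0p|\ge d_A(p)=\phi_\alpha(p),
\]
so $\rho$ stays live. In a degenerate pair the other ray would reach $p$ inside $P$, with the same value and a different direction. This contradicts $(*)$.

\emph{Advance.} Regard the height as rising continuously. The conditions for being live are closed. It therefore suffices to show that if $\rho$ is live at the current height $t$, below the top, then each link of its beam keeps it live slightly above $t$.

Let $(\alpha,\beta,y_0)$ be such a link, say with $\rho\in\alpha$, and put $p=\rho(t)$. If $\phi_\alpha(p)<\psi_\beta(p)$, continuity suffices. Assume that $\psi_\beta(p)=\phi_\alpha(p)=d_A(p)$.

The neighboring beam has a live ray $\rho'\in\beta$, and $p\le\rho'(t)$. Let $v'$ be its apex. On the line at height $y_0$, the convex function $q\mapsto\phi_\beta(q)+|qp|$ is smallest where $\overline{v'p}$ meets the line. This point is weakly to the left of $\rho'(y_0)$. Thus $\psi_\beta(p)$ is attained at some $q\in I_\beta$ with $\rho(y_0)\le q\le\rho'(y_0)$. The segment $\overline{qp}$ lies between $\rho$ and $\rho'$.

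We claim that the path $\pi=\overline{v'q}\cup\overline{qp}$ lies in $P$. Consider the steps that the link has entered, starting with the one in which, or on whose base, it was created. The ray through $q$ was live at the first of their bases. So $\pi$ meets that base and lies in $P$ up to it. At each later transition between steps, both $\rho$ and $\rho'$ pass through the old top and the new base, and hence so does $\pi$. Also, $p$ lies in the current step. Replace the parts of $\pi$ between these successive points by chords. By convexity this gives a path in $P$ that is no longer than $\pi$. By $(*)$ it cannot be shorter, so it is $\pi$ itself.

By $(*)$, the path $\pi\cup\overline{pz}$ does not bend at $p$. Therefore $q$ lies on $\rho$, and is an interior point of $P$. So the path does not bend at $q$ either. It follows that $v'$ is on the line of $\rho$, and that $\phi_\beta=\phi_\alpha$ along $\rho$ above $q$. Since $\psi_\beta\ge\phi_\beta$ everywhere, this link never removes $\rho$.
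\end{proof}

It remains to show that tight rays never arrive too late.

\begin{lemma}\label{lem:timing}
Every relevant vertex $z$ is extracted with key $d_A(z)$.
\end{lemma}
\begin{proof}
Take a shortest path to $z$ from a site $a\in A$ attaining $d_A(z)$, and cut it at all vertices on it. All its points are relevant. Each piece either joins consecutive vertices of $\partial P$ or defines a tight ray. A vertex of the path that is extracted with the correct key is active. It makes the correct offer along a boundary piece, or it emits the tight ray. Lemma~\ref{lem:tight} then lets us follow the path from node to node, provided that each node is reached before it is extracted.

Put $|c|=0$ when the node $c$ is a vertex. For any $p\in c$, the key of $c$ is always at least $d_A(p)-|c|$, by Observation~\ref{obs:real}. Once the path has reached an unextracted node $c$ at $p$, its key is at most $d_A(p)+|c|$, by Observation~\ref{obs:front}.

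We prove by induction that the path reaches each of its nodes $c$ in time, and that all keys extracted up to and including that of $c$ are at most $d_A(p)+|c|$. This holds for $a$, whose initial key is $-r_a=d_A(a)$. Let $c'$ be the node after $c$, reached at $p'$. Lemma~\ref{lem:gates}(a) gives $|pp'|>|c|+|c'|$. Therefore
\[
d_A(p')-|c'|=d_A(p)+|pp'|-|c'|>d_A(p)+|c|,
\]
so $c'$ has not yet been extracted when $c$ is processed. From then until its extraction, $c'$ is in the heap with key at most $d_A(p')+|c'|$. This completes the induction.
\end{proof}

By Observation~\ref{obs:rel}(a) and Lemma~\ref{lem:timing}, every site of $\Gamma(A)$ is reported with the correct value. By Observation~\ref{obs:real}, no other site is reported.

\subsubsection{Time analysis}

The constructions of Sections~\ref{sec:pre}, \ref{sec:gates}, and~\ref{sec:steps} take $O(N\log N)$ time.

In a query, an active node causes $O(1)$ front operations, offers, and deposits, and creates $O(1)$ beams. The sites of $A$ are active, and every other extracted node has received an offer from an active one. In the loops for advancing, joining, separating, and testing, every iteration but the last deletes a beam. Hence the query takes $O(\log N)$ time per active node. This includes resetting the nodes that it touched.

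Now consider a sequence of queries as in Theorem~\ref{thm:query}. An active vertex is relevant, so each of its nearest sites lies in $\Gamma(A)$. A vertex is therefore active at most $k$ times.

Suppose that a gate $g$ is active. The test has found a point $p\in\Delta$ with $d_A(p)+d_S(p)\le\phi_\alpha(p)+d_S(p)\le0$. By Observation~\ref{obs:rel}(c), $w_\Delta\in\Gamma(A)$. Since $\Delta$ meets $g$, the site $w_\Delta$ belongs to one of the six cliques of Lemma~\ref{lem:cliques}. That whole clique lies in $\Gamma^2(A)$. So $g$ is active at most $6k$ times.

There are $O(N)$ nodes, and the total time is $O(kN\log N)$. This proves Theorem~\ref{thm:query}.

\section{The weighted polygonal domain case}\label{sec:holes}

From now on all radii are $1/2$, and $d_G(v)$ is the weighted distance from $s$ to $v$. Among the shortest paths to $v$, we always choose one with the fewest edges. Any two consecutive edges of it have total length greater than one, since otherwise a single edge could replace them.

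\subsection{Approximate distances}

\begin{theorem}\label{thm:approx}
For $0<\eps\le1$, all distances $d_G(v)$ can be approximated within a factor of $1+\eps$ in $O(\eps^{-1}N\log N)$ time.
\end{theorem}
\begin{proof}
Round all edge lengths up to multiples of $\eta=\eps/2$, and let $A_j$ be the set of sites at rounded distance $j\eta$ from $s$. Run Dijkstra's algorithm, settling each nonempty $A_j$ at once. One neighborhood query gives $\min_{a\in A_j}d(a,v)$ for all $v\in\Gamma(A_j)$, which is enough to relax all edges leaving $A_j$. A site lies in $\Gamma^2(A_j)$ only if its rounded distance is within $2+2\eta$ of $j\eta$. Thus Theorem~\ref{thm:query} applies with $k=O(1/\eps)$.

For each $v$, output the smallest of the values $j\eta+\min_{a\in A_j}d(a,v)$ obtained, leaving the last edge unrounded. This is at least $d_G(v)$. If the shortest path has $\ell\ge1$ edges, the error is at most $(\ell-1)\eta\le2\lfloor\ell/2\rfloor\eta\le\eps\,d_G(v)$.
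\end{proof}

\subsection{A reduction from satisfiability}

The 3SUM hypothesis has been refuted~\cite{AV}, and a refutation of the Exponential Time Hypothesis has been announced (see the references of~\cite{CIMY}). We therefore reduce from formulas with many clauses of unbounded width. We know of no algorithm for these that runs in $2^{(1-\Omega(1))\nu}$ time on $\nu$ variables.

The construction uses walls with narrow openings, a device from~\cite{GO} that also appears in~\cite{Fischer}. De Berg, Miltzow, and Staals~\cite{BMS} used geodesic distances to detect whether a given segment is blocked. Here a wall acting as a lens lets one distance test many segments at once. The range limit then makes one SSSP computation return many such distances.

\paragraph{From formulas to lines.}
Let the formula have $\nu$ variables and $L\le2^{\sqrt\nu}$ clauses, and put $k=\lceil\nu^{2/3}\rceil$. We first use Schuler's width reduction~\cite{Schuler}. While a clause has more than $k$ literals, branch: either keep only its first $k$ literals, or set those literals to false. Along any branch the first choice is made at most $L$ times and the second at most $\nu/k$ times. This leaves $(L+\nu)^{O(\nu/k)}=2^{o(\nu)}$ formulas of width at most $k$, which we treat separately.

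\begin{lemma}\label{lem:lines}
For such a formula we can compute, in $2^{\nu/2+o(\nu)}$ time, integers $M=2^{\nu/2+o(\nu)}$ and $Q,r\le2^{o(\nu)}$, sets $I,J\subseteq\{0,\dots,M-1\}$, fractions $0<t_1<\dots<t_r<1$ with denominators $Q_\ell\le Q$, and sets $Y_\ell\subseteq[0,M)$ of multiples of $1/Q_\ell$, with the following property. Call $i\in I$ \emph{good} if some $j\in J$ satisfies $(1-t_\ell)i+t_\ell j\in Y_\ell$ for all $\ell$. The formula is satisfiable if and only if some $i$ is good.
\end{lemma}
\begin{proof}
Split the variables into two halves, and each half into blocks of $b=\lceil2\log_2\nu\rceil$ variables, the last possibly smaller. For large $\nu$, we can give each block its own prime between $2^b$ and $2^{b+1}$. Encode an assignment to a half by the least nonnegative integer whose residue modulo each prime is the assignment to that block. The Chinese remainder theorem gives sets $I,J$ of codes below $M=2^{\nu/2+o(\nu)}$.

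For a clause, let $p$ and $q$ be the products of the primes of the blocks that it touches in the first and second half, respectively. Call $(p,q)$ its type. These numbers are coprime and at most $2^{k(b+1)}=2^{o(\nu)}$. The integer $z=qi+pj$ determines $i\bmod p$ and $j\bmod q$, and hence the truth value of every clause of this type.

For each type that occurs, take the fraction $t_\ell=p/(p+q)$. Distinct types give distinct fractions. Let $Y_\ell$ consist of the numbers $z/(p+q)\in[0,M)$ for which $z$ decodes to block assignments satisfying all clauses of that type. Since $(1-t_\ell)i+t_\ell j=(qi+pj)/(p+q)$, the lemma follows.
\end{proof}

We may assume that $Q\ge1$ and that every $Y_\ell$ is nonempty. Put $t_0=0$, $t_{r+1}=1$, $t_{r+2}=2$, and
\[
w_\ell=t_{\ell+1}-t_\ell\ge Q^{-2},\qquad D=r+3,\qquad \mu=\frac1{12(r+2)M^2Q^4}.
\]

\paragraph{The domain.}
We first use rectangular \emph{rooms} connected by \emph{wires} of zero width. Place rooms $R_0,\dots,R_{r+1}$ from left to right, with gaps of width one. Room $R_\ell$ has width $w_\ell$ and spans the heights $[-\mu M,\mu M]$. The rooms and gaps have total width $D$. Add the following wires and sites.
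\begin{itemize}
\item For $1\le\ell\le r$ and $y\in Y_\ell$, join $R_{\ell-1}$ to $R_\ell$ by a horizontal wire at height $\mu y$.
\item For $j\in J$, join $R_r$ to $R_{r+1}$ by a wire at height $\mu j$. Give it a rectangular bump that increases its length by $\mu^2(M^2-j^2)$. The bumps are lower than $\mu/2$, so these wires are disjoint. They form the lens.
\item For $i\in I$, attach a horizontal wire of length $2$ to the left side of $R_0$, at the point $\hat a_i$ of height $\mu i$. Put a site $a_i$ on it at distance $1-\mu i$ from $\hat a_i$. Join the left ends by a vertical wire, and put $s$ on it at height $0$.
\item For $i\in I$, attach a horizontal wire of length $1+\mu i$ to the right side of $R_{r+1}$, at the point $\hat b_i$ of height $-\mu i$. Put a site $b_i$ at its far end.
\end{itemize}

\begin{lemma}\label{lem:lens}
For all $i,i'\in I$, we have $D\le d(\hat a_i,\hat b_{i'})\le D+\mu/4$. Moreover, $d(\hat a_i,\hat b_i)$ is at most $D+\mu^2(M^2+i^2)$ if $i$ is good, and at least $D+\mu^2(M^2+i^2+Q^{-2})$ otherwise.
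\end{lemma}
\begin{proof}
Consider a path that crosses each gap once and is straight in each room. Let its successive heights be $\mu y_0,\dots,\mu y_{r+2}$, where $y_0=i$, $y_{r+1}=j\in J$, and $y_{r+2}=-i'$. Put
\[
E=M^2-j^2+\sum_{\ell=0}^{r+1}\frac{(y_{\ell+1}-y_\ell)^2}{2w_\ell}\le3(r+2)M^2Q^2.
\]
In each room, use $0\le w+x^2/(2w)-\sqrt{w^2+x^2}\le x^4/(8w^3)$. The length is at most $D+\mu^2E\le D+\mu/4$. It falls short of $D+\mu^2E$ by at most $2(r+2)\mu^4M^4Q^6\le\mu^2Q^{-2}$. Every path has length at least $D$, and one that recrosses a gap or uses the vertical wire has length at least $D+2$. So shortest paths have the form considered.

Now let $i'=i$, and put $u_\ell=y_\ell-(1-t_\ell)i-t_\ell j$ for $0\le\ell\le r+1$. Since $u_0=u_{r+1}=0$ and $w_0+\dots+w_r=1$,
\[
E=M^2-j^2+\frac{(j-i)^2+(j+i)^2}2+\sum_{\ell=0}^r\frac{(u_{\ell+1}-u_\ell)^2}{2w_\ell}
=M^2+i^2+\sum_{\ell=0}^r\frac{(u_{\ell+1}-u_\ell)^2}{2w_\ell}.
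\]
If $i$ is good, some path has all $u_\ell=0$. Otherwise every path has some $|u_\ell|\ge1/Q$, and by the Cauchy--Schwarz inequality the last sum is at least $2Q^{-2}$.
\end{proof}

\begin{theorem}\label{thm:hard}
Suppose that weighted SSSP in geodesic unit-disk graphs in polygons with holes can be solved in $O(N^{2-\delta})$ time, where $0<\delta<1$. Then satisfiability of CNF formulas with $\nu$ variables and at most $2^{\sqrt\nu}$ clauses can be decided in $2^{(1-\delta/2)\nu+o(\nu)}$ time in the same model. The reduction uses rectilinear polygons with $O(\log N)$-bit rational coordinates, and needs the distances only to $O(\log N)$ bits.
\end{theorem}
\begin{proof}
Declare sites adjacent when their distance is at most $D+2+\mu/2$. Then $s$ is adjacent to every $a_i$, with $d(s,a_i)=1+2\mu i$. It is adjacent to no $b_i$, since $d(s,b_i)\ge D+3$. Furthermore,
\[
d(a_i,b_{i'})=2+\mu(i'-i)+d(\hat a_i,\hat b_{i'}).
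\]
By Lemma~\ref{lem:lens}, $a_i$ and $b_{i'}$ are adjacent exactly when $i\ge i'$.

The graph path $s,a_i,b_{i'}$ has length $3+\mu(i+i')+d(\hat a_i,\hat b_{i'})$. Among $i\ge i'$ this is smallest at $i=i'$, where it is less than $D+4$. Visiting several sites $a_i$ does not help, by the triangle inequality. A path visiting two sites $b_i$ has length at least $D+5$. Therefore
\[
d_G(b_i)=3+2\mu i+d(\hat a_i,\hat b_i),
\]
and these distances identify the good indices with a gap of $\mu^2Q^{-2}$.

Finally, thicken the wires to corridors of width $\mu^5$. We obtain a polygon with $N=O((r+1)QM)=2^{\nu/2+o(\nu)}$. A shortest path can be moved back onto the wires at a cost of $O(\mu^5)$ per corridor, so distances between sites change by $O(N\mu^5)=O(\mu^4)$. For large $\nu$ this preserves the gap. It also preserves the adjacencies, each of which holds or fails by at least $\mu/4$. Scale the polygon to make the range one. Solving the $2^{o(\nu)}$ resulting instances gives the stated time.
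\end{proof}

\section{The weighted case in a simple polygon}\label{sec:simple}

Let $P$ be simple, and put $\tau=\log n+\log^2m$. We use Theorem~1 of~\cite{BW2}: after $O(m)$ preprocessing, any $k$ additively weighted sites can be organized in $O(k\log k+k\log^2m)$ time to answer nearest neighbor queries in $O(\log(k+m))$ time. Working in phases, as in $\Delta$-stepping~\cite{MS}, lets us replace both dynamic structures of~\cite{BW} by this static one.

\paragraph{Subroutine I: Computing $\Gamma(A)$.}
We follow~\cite{BW,CJ}. The dual graph of the Voronoi diagram of $S$ is planar, and is computed once in $O(m+n\log n)$ time~\cite{Oh}. By Observation~\ref{obs:rel}, the regions met by a shortest path from $A$ to a site of $\Gamma(A)$ all belong to sites of $\Gamma(A)$. So we search the dual graph from $A$, and continue from a site only if a nearest neighbor query shows it to be in $\Gamma(A)$. This takes $O(\tau\sum_{v\in\Gamma(A)}(1+\deg v))$ time, with degrees taken in the dual graph.

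\paragraph{Subroutine II: Relaxing all edges within a set $C$.}
Given tentative distances, we compute $\min\{\dist[a]+d(a,b):a\in C,\ d(a,b)\le1\}$ for every $b\in C$, using an idea of Wang and Xue~\cite{WX}. Store the sites with finite $\dist$ at the leaves of a balanced tree, sorted by $\dist$. At each tree node build two nearest neighbor structures, one unweighted and one weighted by $\dist$.

For each $b$, use the unweighted structures to find the first site $a$ with $d(a,b)\le1$, if there is one. Use the weighted structures to find the site $a'$ minimizing $\dist[a']+d(a',b)$ among $a$ and all later sites. Since $\dist[a']\ge\dist[a]$, we have $d(a',b)\le d(a,b)\le1$. So $a'$ gives the required minimum. Each $b$ needs $O(\log n)$ queries, and the total time is $O(|C|\tau\log n)$.

\paragraph{Algorithm description and correctness.}
Let $A_i=\{v:i-1<d_G(v)\le i\}$. Initially $A_0=\{s\}$, $\dist[s]=0$, and all other tentative distances are infinite. At the start of phase $i$, all distances up to $i$ are correct. We compute $C_i=\Gamma^3(A_i)$ and run Subroutine~II on it three times.

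For $v\in A_{i+1}$, let $u$ be the last site on its shortest path with $d_G(u)\le i$. Then $u\in A_i$. The part from $u$ to $v$ has length less than two, so it has at most three edges and lies in $C_i$. Hence $\dist[v]$ is now correct. Tentative distances never underestimate, so $A_{i+1}$ consists of the sites of $C_i$ with $i<\dist[v]\le i+1$. We stop when this set is empty.

A site $v$ lies in $C_i$ only if $i-4<d_G(v)\le i+3$, that is, in at most seven phases. The two subroutines therefore take $O(n\tau\log n)$ time in total.

\begin{theorem}\label{thm:simple}
For $n$ sites in a simple polygon with $m$ vertices, weighted SSSP in their geodesic unit-disk graph can be solved in $O(m+n\log^2n+n\log n\log^2m)$ time.
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{AV} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
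\bibitem{BenOr} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. STOC}, 1983.
\bibitem{BC} M. de Berg and S. Cabello. An $O(n\log n)$ algorithm for single-source shortest paths in disk graphs. In \emph{Proc. ESA}, 2025. arXiv:2506.07571.
\bibitem{BJL} M. de Berg, B. M. P. Jansen, and J. S. K. Lamme. Single-source shortest paths and almost exact diameter in pseudodisk graphs. arXiv:2604.23171, 2026.
\bibitem{BMS} S. de Berg, T. Miltzow, and F. Staals. Towards space efficient two-point shortest path queries in a polygonal domain. arXiv:2303.00666, 2023.
\bibitem{BWunit} B. W. Brewer and H. Wang. An improved algorithm for shortest paths in weighted unit-disk graphs. arXiv:2407.03176, 2024.
\bibitem{BWdisk} B. W. Brewer and H. Wang. An optimal algorithm for shortest paths in unweighted disk graphs. In \emph{Proc. ESA}, 2025. arXiv:2507.05569.
\bibitem{BW} B. W. Brewer and H. Wang. Shortest paths in geodesic unit-disk graphs. arXiv:2603.24872, 2026. Preliminary version in \emph{Proc. SoCG}, 2026.
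\bibitem{BW2} B. W. Brewer and H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026. To appear in \emph{Proc. SODA}, 2027.
\bibitem{CJ} S. Cabello and M. Jej\v{c}i\v{c}. Shortest paths in intersection graphs of unit disks. \emph{Computational Geometry}, 48:360--367, 2015.
\bibitem{CIMY} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.
\bibitem{Fischer} N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
\bibitem{GO} A. Gajentaan and M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. \emph{Computational Geometry}, 5:165--185, 1995.
\bibitem{HS} J. Hershberger and S. Suri. An optimal algorithm for Euclidean shortest paths in the plane. \emph{SIAM Journal on Computing}, 28:2215--2256, 1999.
\bibitem{MS} U. Meyer and P. Sanders. $\Delta$-stepping: a parallelizable shortest path algorithm. \emph{Journal of Algorithms}, 49:114--152, 2003.
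\bibitem{MMP} J. S. B. Mitchell, D. M. Mount, and C. H. Papadimitriou. The discrete geodesic problem. \emph{SIAM Journal on Computing}, 16:647--668, 1987.
\bibitem{Oh} E. Oh. Optimal algorithm for geodesic nearest-point Voronoi diagrams in simple polygons. In \emph{Proc. SODA}, pages 391--409, 2019.
\bibitem{ST} N. Sarnak and R. E. Tarjan. Planar point location using persistent search trees. \emph{Communications of the ACM}, 29:669--679, 1986.
\bibitem{Schuler} R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. \emph{Journal of Algorithms}, 54:40--44, 2005.
\bibitem{Wang} H. Wang. Shortest paths among obstacles in the plane revisited. In \emph{Proc. SODA}, 2021. arXiv:2010.09115.
\bibitem{WX} H. Wang and J. Xue. Near-optimal algorithms for shortest paths in weighted unit-disk graphs. \emph{Discrete \& Computational Geometry}, 64:1141--1166, 2020.
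\end{thebibliography}

\end{document}
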